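\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\VP}{\mathcal P}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\EE}{\mathbb E}

\title[The Mahler inequality for $s$-concave functions]{The Mahler Inequality for $s$-Concave Functions with $s<0$ via Admissible Shadow Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mahler conjecture for $s$-concave functions, stated by Fradelizi and Nakhle, predicts that
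\[
 \int_{\R^n} g\int_{\R^n}\Ls g\ \geq\ \frac{4^n}{(1+s)\cdots(1+ns)}
\]
for every even $s$-concave $g$, where $\Ls g$ is the $s$-polar function. For $s<0$ it was known only when $n=1$.

We prove the conjecture in the plane for all $s\in(-1/2,0)$. We also find the sharp planar constant without evenness; the extremal function changes at $s=-1/3$. The proof applies the admissible shadow systems of Chen, Li, Xi and Xu to the epigraphs of a convex function and of its Legendre transform. A separate argument proves, in every dimension, a companion conjecture on the double $s$-polar, and deduces the even inequality for all $s<0$ from the symmetric Mahler inequality for bodies.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body with the origin in its interior, and let $K^\circ$ be its polar body. Mahler's problem asks for the least value of $|K|\,|K^\circ|$. The predicted answers are
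\begin{equation}\label{eq:mahler}
 |K|\,|K^\circ|\geq\frac{4^n}{n!}\quad\text{if }K=-K,
 \qquad\quad
 |K|\,|K^\circ|\geq\frac{(n+1)^{n+1}}{(n!)^2}\quad\text{in general}.
\end{equation}
Mahler \cite{Mahler} proved both when $n=2$. For $n=3$, the first is due to Iriyeh--Shibata \cite{IS} and the second to Chen--Li--Xi--Xu \cite{CLXX1}. Proofs in all dimensions have recently appeared in the preprints \cite{OAI1,OAI2}.

The problem has a version for functions. Let $-1/n<s<0$. A function $g:\R^n\to[0,\infty)$ is \emph{$s$-concave} if $g^s$ is convex. Such functions may have polynomial tails, as the Cauchy and Pareto densities do. With the convention $0^{1/s}=\infty$, put
\[
 \Ls g(y)=\inf_{g(x)>0}\frac{(1-s\,x\cdot y)_+^{1/s}}{g(x)},
 \qquad
 \VP_s(g)=\int_{\R^n}g\int_{\R^n}\Ls g .
\]
There are analogous definitions for $s\geq0$, and $s=0$ is the log-concave case. The functional conjecture \cite[Conjecture 1.2]{FN} asserts that, for $s>-1/n$, every even $s$-concave $g$ with $0<\int g<\infty$ satisfies
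\begin{equation}\label{eq:conj}
 \VP_s(g)\geq\frac{4^n}{(1+s)\cdots(1+ns)} .
\end{equation}
The indicator of a cube gives equality.

For $s\geq0$, inequality \eqref{eq:conj} is known when $n=1$ and when $g$ is unconditional \cite{FM08,FM10,BF,FGSZ}. It is also known in the plane when $s=0$ or $1/s$ is an integer \cite{FN23,FN}. For $s=0$ and for positive integer $1/s$, it follows in all dimensions from the symmetric inequality in \eqref{eq:mahler}; see \cite{FM08,FN}.

Much less was known for $s<0$, where $\Ls$ is no longer an involution. For functions satisfying $\Ls\Ls g=g$, a sharp bound was obtained in \cite{FGSZ} in the unconditional case, and in \cite{FN} when $n=2$ and $1/s$ is an integer. To reach all even functions, Fradelizi and Nakhle proposed a second inequality \cite[Conjecture 1.7]{FN},
\begin{equation}\label{eq:bipolar}
 \int_{\R^n}g\ \geq\ (1+ns)\int_{\R^n}\Ls\Ls g .
\end{equation}
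They proved \eqref{eq:conj} and \eqref{eq:bipolar} for $n=1$, and left both open for $n\geq2$ and every $s<0$.

Our method comes from the theory of shadow systems, begun by Rogers and Shephard \cite{RS}. Campi--Gronchi \cite{CG} and Meyer--Reisner \cite{MR} showed that the reciprocal of the polar volume is convex along such systems. Chen, Li, Xi and Xu \cite{CLXX1,CLXX2} introduced admissible speeds, which keep the facets of a polytope flat and make its volume affine in time. They then used Euler's formula to show that a three-dimensional polytope or its polar has a non-trivial admissible speed, apart from a few exceptions.

We carry this idea over to convex functions of two variables, with the Legendre transform in place of polarity. The integrals are now weighted by height, so only horizontal directions can be used. The count turns out to have just enough room for this restriction.

\begin{theorem}\label{thm:main}
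Let $-1/2<s<0$, and let $g$ be an $s$-concave function on $\R^2$ with $0<\int g<\infty$.
\begin{itemize}
\item[(i)] If $g$ is even, then
\[
 \VP_s(g)\geq\frac{16}{(1+s)(1+2s)} .
\]
\item[(ii)] In general,
\[
 \VP_s(g)\geq
 \begin{cases}
 \dfrac{27}{2(1+s)(1+2s)}, & -1/2<s\leq-1/3,\\[3mm]
 \dfrac{(1+2s)^{1/s}}{(1+s)^2}, & -1/3\leq s<0.
 \end{cases}
\]
\end{itemize}
The three bounds are attained, respectively, by the indicator of $[-1,1]^2$, by the indicator of a triangle with centroid at the origin, and by $(1-s(x_1+x_2))^{1/s}\,\mathbf 1_{[-1,\infty)^2}(x)$.
\end{theorem}

We know of no earlier sharp bound of type (ii). Of the inequalities \eqref{eq:mahler}, the proof of Theorem \ref{thm:main} uses only Mahler's planar case. For even functions there is also a short argument, without shadow systems, which works in every dimension.

\begin{theorem}\label{thm:alln}
Let $n\geq1$ and $-1/n<s<0$, and let $g$ be an even $s$-concave function on $\R^n$ with $0<\int g<\infty$. Then \eqref{eq:bipolar} holds. If the symmetric inequality in \eqref{eq:mahler} holds in dimension $\lfloor-1/s\rfloor$, then \eqref{eq:conj} holds as well.
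\end{theorem}

Together with \cite{OAI1}, this gives \eqref{eq:conj} for all $n$ and all $s\in(-1/n,0)$. We do not settle \eqref{eq:conj} for positive $s$ with $1/s$ non-integral, and we do not classify the equality cases.

Section \ref{sec:tools} rewrites $\VP_s$ with the Legendre transform and attaches a convex body to each function. Section \ref{sec:flow} constructs horizontal admissible shadow systems, and Section \ref{sec:compare} shows that they simplify a function without increasing $\VP_s$. Section \ref{sec:count} contains the count. Theorems \ref{thm:main} and \ref{thm:alln} are proved in Sections \ref{sec:proof} and \ref{sec:alln}.

\section{Notation and tools}\label{sec:tools}

Throughout,
\[
 m=-1/s,\qquad \gamma=m-n>0,\qquad \binom mn=\frac{(\gamma+1)\cdots(\gamma+n)}{n!}.
\]
A \emph{convex function} is a lower semicontinuous convex $\varphi:\R^n\to\R\cup\{\infty\}$ whose domain has non-empty interior. Its Legendre transform is $\varphi^*$. Recall that $\varphi^{**}=\varphi$, and that $\varphi$ is coercive exactly when $0\in\inte\dom\varphi^*$. We use the two weights
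\[
 \rho_0(u)=u_+^{-m}\quad(\text{equal to }\infty\text{ for }u\leq0),\qquad \rho_1(u)=(-u)_+^{\gamma}.
\]

\begin{lemma}\label{lem:growth}
If $f$ is convex and $\int\rho_0(f)<\infty$, then $f(x)\geq c(1+|x|)$ for some $c>0$.
\end{lemma}

\begin{proof}
Choose a ball $U$ and $M>0$ with $f\leq M$ on $U$. If $f(x_0)\leq0$, then $f\leq Mr$ on $x_0+r(U-x_0)$ for $0<r<1$. This gives $\int\rho_0(f)\geq M^{-m}|U|r^{n-m}$, which is unbounded as $r\to0$. So $f>0$. For $u\geq M$ the convex set $\{f\leq u\}$ has interior points and finite volume, hence is bounded. Thus $f$ is coercive and has a positive minimum, and the claim follows by convexity.
\end{proof}

For such $f$ we write $\Phi=-f^*$, a concave function that is positive near the origin, and
\[
 A(f)=\int\rho_0(f),\qquad B(f)=\binom mn\int\rho_1(f^*)=\binom mn\int\Phi_+^\gamma,\qquad J(f)=A(f)B(f).
\]
The product $J$ is unchanged when $f$ is multiplied by a positive constant or composed with an invertible linear map.

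\begin{lemma}\label{lem:legendre}
If $g=f^{-m}$, then
\begin{equation}\label{eq:legendre}
 \int\Ls g=\frac{m^{n+1}}{\gamma}\int\Phi_+^\gamma,
 \qquad\text{and hence}\qquad
 \VP_s(g)=\frac{n!\,J(f)}{(1+s)\cdots(1+ns)}.
\end{equation}
\end{lemma}

\begin{proof}
For $w>0$, the inequality $\Ls g(my)\geq w^m$ says that $w(1+x\cdot y)\leq f(x)$ for all $x$, that is, $w\leq\Phi(wy)$. Therefore
\[
 \int\Ls g=m^{n+1}\int_0^\infty w^{m-1}\,|\{y:w\leq\Phi(wy)\}|\,dw
 =m^{n+1}\int_0^\infty w^{\gamma-1}|\{\Phi\geq w\}|\,dw. \qedhere
\]
\end{proof}

Passing from $g^s$ to its lower semicontinuous envelope changes neither $\int g$ nor $\Ls g$. So it is enough to bound $J$ on convex functions. We call $f$ \emph{regular} if $A(f)$ and $B(f)$ are finite. If $0\notin\inte\dom f$, then $\Phi$ is non-decreasing in some direction, and $B(f)=\infty$. Hence, for regular $f$, both $f$ and $f^*$ are coercive, and $\max\Phi=f(0)>0$.

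Let $\varphi$ be a coercive convex function, and fix a constant $C$ with $\varphi+C>0$. The \emph{model} of $\varphi$ is the convex body
\[
 K=\operatorname{cl}\Big\{\frac{(x,1)}{u+C}:u\geq\varphi(x)\Big\}\subset\R^n\times[0,\infty);
\]
compare \cite{FGSZ,FN}. It contains the origin, and
\begin{equation}\label{eq:model}
 \{x:(x,z)\in K\}=z\,\{\varphi\leq 1/z-C\}\quad(z>0),
 \qquad
 \varphi^*(y)=C+\sup_{(x,z)\in K,\ z>0}\frac{x\cdot y-1}{z}.
\end{equation}
Conversely, for a given $C$, each convex body in $\R^n\times[0,\infty)$ that contains the origin is the model of exactly one $\varphi$. The function is even exactly when $K$ is invariant under $R(x,z)=(-x,z)$; we then call $K$ \emph{axially symmetric}. For a regular $f$ we always take $C=0$ and write $K(f)$. In this case
\begin{equation}\label{eq:Kf}
 \int f^{-q}=q\int_{K(f)}z^{q-n-1}\,dx\,dz\quad(q>n),
 \qquad
 K(f)^\circ=\{(y,w):w\leq\Phi(y)\}.
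\end{equation}

We call $\varphi$ \emph{polyhedral} if its model is a polytope.

\begin{lemma}\label{lem:dual}
If $f$ is regular and polyhedral, then the models of $f$ and $f^*$ are polytopes with dual face lattices. If $f$ is even, the duality commutes with $R$.
\end{lemma}

\begin{proof}
Let $\Gamma_\varphi$ be the closed cone generated by the points $(x,u,1)$ with $u\geq\varphi(x)$. The model of $\varphi$ is the bounded cross-section $u+C\tau=1$ of $\Gamma_\varphi\subset\{(x,u,\tau)\}$. Under the pairing $u\sigma+v\tau-x\cdot y$ of $(x,u,\tau)$ with $(y,v,\sigma)$, the dual cone of $\Gamma_f$ is $\Gamma_{f^*}$. This pairing is invariant under $(x,y)\mapsto(-x,-y)$.
\end{proof}

We shall need two classical facts. The first is a case of the Borell--Brascamp--Lieb inequality; infinite integrals are included by monotone convergence.

\begin{theorem}[\cite{Bor75,BL}]\label{thm:bbl}
Let $\Lambda$ be a convex set, and let $W:\Lambda\times\R^2\to[0,\infty)$ be such that $W^{-1/3}$ is convex. If $I(\lambda)=\int_{\R^2}W(\lambda,\cdot)$ is positive for every $\lambda$, then $1/I$ is convex on $\Lambda$, where $1/\infty=0$.
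\end{theorem}

\begin{theorem}[\cite{Bor73}]\label{thm:borell}
If a non-negative random variable $X$ has a log-concave density, then $q\mapsto\EE X^q/\Gamma(q+1)$ is log-concave on $[0,\infty)$.
\end{theorem}

\section{Horizontal admissible shadow systems}\label{sec:flow}

In Sections \ref{sec:flow}--\ref{sec:count} we take $n=2$. Points of $\R^3$ are written $(x_1,x_2,z)$, and $\theta$ is a horizontal unit vector, that is, one with zero $z$-coordinate. The numbers of vertices, edges and facets of a three-dimensional polytope $K$ are $V(K)$, $E(K)$ and $F(K)$. The next definition is that of \cite{CLXX1,CLXX2}, restricted to horizontal directions.

\begin{definition}
A real function $\alpha$ on the vertices of $K$ is a \emph{$\theta$-admissible speed} if it agrees with an affine function on the vertices of each facet that is not parallel to $\theta$. It is \emph{trivial} if one affine function works for all vertices of $K$. If $K$ is axially symmetric, $\alpha$ is \emph{odd} when $\alpha\circ R=-\alpha$.
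\end{definition}

\begin{definition}
A \emph{horizontal shadow system} through $K\subset\R^2\times[0,\infty)$ is a family
\[
 K_t=\{X+t\alpha(X)\theta:X\in K\},\qquad a\leq t\leq b,
\]
where $a<0<b$, the function $\alpha:K\to\R$ is bounded, and every $K_t$ is a convex body containing the origin.
\end{definition}

We let the system run until the face lattice degenerates, a possibility noted in \cite{CLXX1}. This removes the need for a rigidity theorem.

\begin{proposition}\label{prop:flow}
Let $K\subset\R^2\times[0,\infty)$ be a three-dimensional polytope that contains the origin and has a non-trivial $\theta$-admissible speed $\alpha$. Let $\omega(z)\geq0$ be bounded on $K$ and positive near the top of $K$. Then there is a horizontal shadow system of polytopes $(K_t)_{t\in[a,b]}$ through $K$ such that $\int_{K_t}\omega$ is constant and
\[
 E(K_a)<E(K),\qquad E(K_b)<E(K).
\]
If $K$ is axially symmetric and $\alpha$ is odd, all $K_t$ can be taken axially symmetric.
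\end{proposition}

\begin{proof}
Take $\theta=e_1$. Let $\Omega$ be the projection of $K$ to the plane of $p=(x_2,z)$, so that
\[
 K=\{(x_1,p):p\in\Omega,\ -\ell_-(p)\leq x_1\leq\ell_+(p)\}
\]
with $\ell_\pm$ concave and piecewise affine. The cells of $\ell_\pm$ are the projections of the facets whose outer normals have positive inner product with $\pm\theta$. By admissibility, there is a continuous function $\beta_\pm$ on $\Omega$ which is affine on each cell of $\ell_\pm$ and interpolates $\pm\alpha$ at the vertices of the corresponding facet. Put $\ell=\ell_++\ell_-$ and $\beta=\beta_++\beta_-$. Then
\begin{equation}\label{eq:zero}
 \ell(p)=0\quad\Longrightarrow\quad\beta(p)=0 .
\end{equation}
Indeed, $\ell$ is concave and non-negative, so it vanishes on the smallest face of $\Omega$ containing $p$. Over that face, $K$ consists of one vertex or one edge, on which both $\beta_+$ and $-\beta_-$ are the affine interpolation of $\alpha$.

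\smallskip
\noindent\emph{Step 1: Normalization.}
Adding $\lambda x_1$ to $\alpha$ adds $\lambda\ell_\pm$ to $\beta_\pm$. We may therefore assume
\begin{equation}\label{eq:norm}
 \int_\Omega\beta\,\omega=0 .
\end{equation}
Adding a constant $c$ to $\alpha$ adds $\pm c$ to $\beta_\pm$ and leaves $\beta$ unchanged. Using \eqref{eq:zero} if $\ell(0)=0$, we may thus also assume
\begin{equation}\label{eq:origin}
 \beta_+(0)=\kappa\,\ell_+(0),\qquad\beta_-(0)=\kappa\,\ell_-(0)
\end{equation}
for some $\kappa\in\R$. In the symmetric case $x_1$ is odd, and \eqref{eq:origin} holds without adding a constant, so $\alpha$ remains odd.

\smallskip
\noindent\emph{Step 2: The time interval.}
Let $T$ be the set of $t$ for which both functions $\ell_\pm+t\beta_\pm$ are concave and $\ell+t\beta\geq0$. It is described by finitely many affine inequalities in $t$:
\begin{itemize}
\item[(a)] $\ell_\pm+t\beta_\pm$ is concave across each interior edge of its subdivision;
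\item[(b)] $\ell+t\beta\geq0$ at each vertex of $\Omega$ where $\ell>0$.
\end{itemize}
The other vertices of $\Omega$ impose nothing, by \eqref{eq:zero}. All these inequalities are strict at $t=0$, so $T$ is a closed interval with $0$ in its interior.

Suppose that $T\supset[0,\infty)$. Then $\beta_\pm$ are concave and $\beta\geq0$. By \eqref{eq:norm}, $\beta$ vanishes on an open set, and hence everywhere by concavity. So $\beta_+=-\beta_-$ is affine, and $\alpha$ is trivial, a contradiction. The same reasoning applies to $(-\infty,0]$. Thus $T=[a,b]$.

For $t\in T$ define
\[
 K_t=\{(x_1,p):p\in\Omega,\ -\ell_-(p)-t\beta_-(p)\leq x_1\leq\ell_+(p)+t\beta_+(p)\}.
\]
This is a convex polytope, and it contains the origin by \eqref{eq:origin}. By \eqref{eq:norm}, $\int_{K_t}\omega=\int_K\omega>0$, so $K_t$ is three-dimensional. Extend $\alpha$ to $K$ by interpolating linearly between $-\beta_-(p)$ and $\beta_+(p)$ on the chord over $p$. This exhibits $(K_t)$ as a horizontal shadow system.

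\smallskip
\noindent\emph{Step 3: The endpoints.}
The polytope $K_t$ is the convex hull of the moved vertices of $K$, so $V(K_t)\leq V(K)$. Its facets not parallel to $\theta$ lie over unions of the original cells. Its facets parallel to $\theta$ lie over the edges of $\Omega$ on which $\ell+t\beta\not\equiv0$, and by \eqref{eq:zero} each such edge already carries a facet of $K$. Hence $F(K_t)\leq F(K)$.

At $t=a$ and at $t=b$, one of the inequalities above is an equality. In case (a) two facets merge, and in case (b) two vertices merge. So $E=V+F-2$ strictly decreases.
\end{proof}

\section{Non-trivial systems simplify a function}\label{sec:compare}

In this section $\gamma\geq1$, or equivalently $m\geq3$. Let $f$ be regular and let $\varphi$ be either $f$ or $f^*$. We set $(\rho,\rho^*)=(\rho_0,\rho_1)$ in the first case and $(\rho,\rho^*)=(\rho_1,\rho_0)$ in the second. In both cases
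\[
 J(f)=\binom m2\int\rho(\varphi)\int\rho^*(\varphi^*).
\]
If $K$ is the model of $\varphi$, then \eqref{eq:model} and the layer-cake formula give
\begin{equation}\label{eq:omega}
 \int\rho(\varphi)=\int_K\omega,\qquad \omega(z)=-\rho'(1/z-C)\,z^{-4}.
\end{equation}
Thus $\omega=mz^{m-3}$ if $\varphi=f$, and $\omega=\gamma(C-1/z)^{\gamma-1}z^{-4}\mathbf 1_{\{z>1/C\}}$ if $\varphi=f^*$. Since $\gamma\geq1$ and $\min f^*<0$, both weights are as required in Proposition \ref{prop:flow}.

The next lemma is a weighted form of the convexity theorems of \cite{CG,MR}. The device of splitting the dual integral into two halves and moving the centre is due to Meyer and Reisner.

\begin{lemma}\label{lem:compare}
Let $(K_t)_{t\in[a,b]}$ be a horizontal shadow system through the model of $\varphi$, with $\int_{K_t}\omega$ constant. Let $\varphi_t$ be the function with model $K_t$. Then there are $t\in\{a,b\}$ and a translate $\widetilde\varphi$ of $\varphi_t$ such that
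\[
 \int\rho(\widetilde\varphi)=\int\rho(\varphi),\qquad
 \int\rho^*(\widetilde\varphi^{\,*})\leq\int\rho^*(\varphi^*).
\]
If all $K_t$ are axially symmetric, no translation is needed.
\end{lemma}

\begin{proof}
The equality follows from \eqref{eq:omega}. Take $\theta=e_1$. The Legendre transform of $\varphi_t(\,\cdot-ce_1)$ is $\varphi_t^*(y)+cy_1$. Put
\[
 I_\pm(t,c)=\int_{\pm y_1>0}\rho^*\big(\varphi_t^*(y)+cy_1\big)\,dy .
\]
These integrals are positive. Indeed, $\varphi_t^*$ is finite near the origin, and when $\varphi=f$ we also have $\varphi_t^*(0)=-\min f<0$.

We claim that $1/I_\pm$ is convex on $[a,b]\times\R$. Substitute $y=(\pm1,\eta)/\zeta$ with $\zeta>0$, so that $dy=\zeta^{-3}d\eta\,d\zeta$. By \eqref{eq:model},
\[
 H:=\zeta\big(\varphi_t^*(y)+cy_1\big)
 =C\zeta\pm c+\sup_{X=(x,z)\in K,\ z>0}\frac{\pm(x_1+t\alpha(X))+x_2\eta-\zeta}{z},
\]
which is jointly convex in $(t,c,\eta,\zeta)$. The new integrand $W$ is
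\[
 \zeta^{m-3}H_+^{-m}\quad\text{if }\rho^*=\rho_0,
 \qquad\qquad
 (-H)_+^{\gamma}\,\zeta^{-\gamma-3}\quad\text{if }\rho^*=\rho_1 .
\]
In the first case, replace $H$ by $\max(H,\varepsilon)$ for the moment. Then, on the convex set where $W>0$, both integrands have the form $P^kQ^{-k-3}$, with $k\geq0$, $P$ positive and concave, and $Q$ positive and convex. The function $Q^{1+k/3}P^{-k/3}$ is jointly convex in $(P,Q)$, increasing in $Q$ and non-increasing in $P$. So $W^{-1/3}$ is convex, and Theorem \ref{thm:bbl} applies. Letting $\varepsilon\to0$ proves the claim.

In the symmetric case $I_+(t,0)=I_-(t,0)$. The convex function $1/I_+(t,0)$ is largest at an endpoint, and we are done.

In general, taking subgradients at $(0,0)$ gives numbers $p_\pm,q_\pm$ with
\[
 \frac{I_\pm(0,0)}{I_\pm(t,c)}\geq1+p_\pm t+q_\pm c .
\]
The weight $\rho^*$ is strictly decreasing where it is positive and finite. Hence $I_+(0,c)>I_+(0,0)$ for $c<0$, and $I_-(0,c)>I_-(0,0)$ for $c>0$. It follows that $q_+>0>q_-$. We can therefore find $\kappa$ with
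\[
 p_++\kappa q_+=p_-+\kappa q_-=:\lambda .
\]
Choose $t\in\{a,b\}$ with $\lambda t\geq0$. Then $I_\pm(t,\kappa t)\leq I_\pm(0,0)$ for both signs, and we add the two inequalities.
\end{proof}

Define $\widetilde f=\widetilde\varphi$ if $\varphi=f$, and $\widetilde f=\widetilde\varphi^{\,*}$ if $\varphi=f^*$. Then $\widetilde f$ is regular and $J(\widetilde f)\leq J(f)$. Translating a function shears its model by a map $(x,z)\mapsto(x+cz\theta,z)$, which preserves the face lattice. Moreover, dual polytopes have equally many edges. Combining Proposition \ref{prop:flow} with Lemmas \ref{lem:dual} and \ref{lem:compare}, we obtain the following.

\begin{lemma}\label{lem:reduce}
Let $f$ be regular and polyhedral. Suppose that the model of $f$ or of $f^*$ has a non-trivial $\theta$-admissible speed for some horizontal $\theta$. Then there is a regular polyhedral $\widetilde f$ with
\[
 J(\widetilde f)\leq J(f),\qquad E(K(\widetilde f))<E(K(f)).
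\]
If $f$ is even and the speed is odd, then $\widetilde f$ can be taken even.
\end{lemma}

\section{An Euler-type count for horizontal directions}\label{sec:count}

For a facet $G$ of $K$, let $\nu(G)$ be its number of vertices, and put
\[
 C_\theta(K)=\sum_{G\parallel\theta}(\nu(G)-3).
\]
If $K$ is axially symmetric, let $v(K)$ and $q(K)$ be the numbers of $R$-invariant vertices and facets. The centroid of an invariant face lies on the $z$-axis, which meets $\partial K$ twice. Hence $v(K)+q(K)\leq2$. An invariant facet is horizontal and centrally symmetric, so it is parallel to every $\theta$ and has at least four vertices. Thus
\begin{equation}\label{eq:Cq}
 C_\theta(K)\geq q(K).
\end{equation}

The first estimate below is the count of \cite{CLXX1}. The second is the analogue, for the half-turn $R$, of the centrally symmetric count of \cite{CLXX2}.

\begin{lemma}\label{lem:count}
If every $\theta$-admissible speed on $K$ is trivial, then
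\[
 F(K)-V(K)+C_\theta(K)\leq0 .
\]
If $K$ is axially symmetric and every odd $\theta$-admissible speed is trivial, then
\[
 F(K)-V(K)-v(K)+C_\theta(K)\leq0 .
\]
\end{lemma}

\begin{proof}
A facet $G$ not parallel to $\theta$ imposes $\nu(G)-3$ linear conditions. By Euler's formula, the total number of conditions is
\[
 2E-3F-C_\theta=2V-F-4-C_\theta .
\]
So the admissible speeds form a space of dimension at least $F-V+4+C_\theta$. The trivial ones form a space of dimension $4$.

An odd speed has $(V-v)/2$ free values. The facets not parallel to $\theta$ come in pairs $G,RG$, and the two members of a pair impose the same conditions on odd speeds. So the dimension is at least $(F-V+4-v+C_\theta)/2$. The trivial odd speeds are spanned by $x_1$ and $x_2$.
\end{proof}

\begin{lemma}\label{lem:terminal}
Let $f$ be regular and polyhedral, and let $K$ and $K^*$ be the models of $f$ and $f^*$.
\begin{itemize}
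\item[(i)] If neither $K$ nor $K^*$ has a non-trivial admissible speed in any horizontal direction, then $K$ is a tetrahedron.
\item[(ii)] If $f$ is even and the same holds for odd speeds, then $K$ is a tetrahedron with two horizontal edges, or a pyramid over a horizontal parallelogram.
\end{itemize}
\end{lemma}

\begin{proof}
Note that every facet is parallel to some horizontal direction.

(i) Add the first estimates for $K$ and $K^*$. By Lemma \ref{lem:dual}, we get $C_\theta(K)+C_{\theta'}(K^*)\leq0$ for all $\theta,\theta'$. So all facets of $K$ and $K^*$ are triangles. Then $3F=2E=3V$ for $K$, and Euler's formula gives $V=4$.

(ii) We have $v(K)=q(K^*)$ and $v(K^*)=q(K)$. Adding the second estimates gives
\[
 \big(C_\theta(K)-q(K)\big)+\big(C_{\theta'}(K^*)-q(K^*)\big)\leq0 .
\]
By \eqref{eq:Cq}, both brackets vanish for all $\theta,\theta'$. So, in both polytopes, the invariant facets are quadrilaterals and the others are triangles. For $K$ this means
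\[
 2E=3F+q=3V+v .
\]
Since $v+q\leq2$, divisibility by $3$ forces $v=q\in\{0,1\}$, and then $V=F$. If $v=q=0$, Euler's formula gives $V=4$, and $R$ exchanges the vertices in pairs. If $v=q=1$, it gives $V=5$, and $K$ is the pyramid over its invariant facet.
\end{proof}

\section{Proof of the planar theorem}\label{sec:proof}

By \eqref{eq:legendre}, Theorem \ref{thm:main} asserts that $J(f)\geq8$ for even $f$, and that in general
\begin{equation}\label{eq:goal}
 J(f)\geq\frac{27}{4}\quad(\gamma\leq1),
 \qquad\qquad
 J(f)\geq c_\gamma:=\frac{m^m}{2(\gamma+1)\gamma^{\gamma+1}}\quad(\gamma\geq1).
\end{equation}
We first treat $\gamma\leq1$, by an argument valid in every dimension.

\begin{proposition}\label{prop:small}
Let $0<\gamma\leq1$ and let $f$ be regular on $\R^n$. Then there is a convex body $D\subset\R^n$ with $0\in\inte D$ such that $J(f)\geq|D|\,|D^\circ|$. If $f$ is even, we can take $D=-D$.
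\end{proposition}

\begin{proof}
We first centre $f$. The set $Y=\{\Phi\geq0\}$ is a convex body, and $\Phi>0$ on its interior. For $c\in\inte Y$ the function $f_c=f-c\cdot x$ is regular, and $B(f_c)=B(f)$. For $c\in\partial Y$ we have $A(f_c)=\infty$, by Lemma \ref{lem:growth}. By Fatou's lemma, $c\mapsto A(f_c)$ attains its minimum in $\inte Y$, where its gradient vanishes. So we may assume
\[
 \int x\,f^{-m-1}\,dx=0 .
\]
For even $f$ this holds with no change. Jensen's inequality now gives
\begin{equation}\label{eq:jensen}
 f(0)\int f^{-m-1}\leq A(f).
\end{equation}

Let $D$ be the projection of $K=K(f)$ to $\R^n$. By \eqref{eq:Kf}, $D^\circ=\{\Phi\geq0\}$. The body $K$ contains a vertical segment of length $1/f(0)$, so its Steiner symmetral in the vertical direction contains a double cone of volume $|D|/((n+1)f(0))$. Using \eqref{eq:Kf}, H\"older's inequality and \eqref{eq:jensen}, we get
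\[
 \frac{|D|}{f(0)}\leq(n+1)|K|=\int f^{-n-1}
 \leq\Big(\int f^{-m}\Big)^{\gamma}\Big(\int f^{-m-1}\Big)^{1-\gamma}
 \leq A(f)\,f(0)^{\gamma-1}.
\]
On the other hand, $\Phi$ is concave with maximum $f(0)$. So for $0<t<1$ the set $\{\Phi\geq tf(0)\}$ contains a translate of $(1-t)D^\circ$, and
\[
 B(f)\geq f(0)^\gamma|D^\circ|\binom mn\int_0^1\gamma t^{\gamma-1}(1-t)^n\,dt=f(0)^\gamma|D^\circ|.
\]
Multiplying the two bounds finishes the proof.
\end{proof}

Next we bound $J$ on the functions left by Lemma \ref{lem:terminal}(i).

\begin{lemma}\label{lem:tetra}
Let $n=2$ and $\gamma\geq1$. If $f$ is regular and $K=K(f)$ is a tetrahedron, then $J(f)\geq c_\gamma$.
\end{lemma}

\begin{proof}
Suppose that the origin lies in the relative interior of a face of positive dimension. That face is horizontal. Choose $\theta$ parallel to it, and apply Lemma \ref{lem:compare} to the translates $K+t\theta$ that contain the origin. This moves the origin to a face of smaller dimension without increasing $J$. So we may assume $K=\conv\{0,v_1,v_2,v_3\}$.

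Let $a_i\geq0$ be the height of $v_i$, and write $e_3=\sum b_iv_i$. Then $a\cdot b=1$, and $b_i>0$ because $0\in\inte\dom f$. Put
\[
 p=\gamma-1=m-3,\qquad \Delta=|\det(v_1,v_2,v_3)|,\qquad X=\sum a_i\xi_i,
\]
where $\xi_1,\xi_2,\xi_3$ are independent standard exponential variables. By \eqref{eq:Kf} and homogeneity,
\[
 A(f)=m\int_Kz^p=\frac{\Delta\,\EE X^p}{\Gamma(m)} .
\]
In the coordinates $\eta_i=1-(y,w)\cdot v_i$, the polar $K^\circ$ is the positive orthant, and $w=\sum b_i-b\cdot\eta$. Hence
\[
 B(f)=\binom m2\gamma\int_{K^\circ\cap\{w>0\}}w^p=\frac{(b_1+b_2+b_3)^m}{2\Delta\,b_1b_2b_3}.
\]
Set $\lambda=mb/(b_1+b_2+b_3)$, so that $\sum\lambda_i=p+3$. Then
\[
 J(f)=\frac{m^m\,\EE X^p}{2\Gamma(m)\,(a\cdot\lambda)^p\lambda_1\lambda_2\lambda_3}.
\]
With $M(q)=\EE X^q/\Gamma(q+1)$, it remains to prove
\begin{equation}\label{eq:chernoff}
 (a\cdot\lambda)^p\,\lambda_1\lambda_2\lambda_3\leq\gamma^\gamma M(p).
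\end{equation}

For $p=0$ this is the arithmetic--geometric mean inequality. Let $p>0$. By Theorem \ref{thm:borell} there is $\sigma>0$ with $M(k)\leq M(p)\sigma^{k-p}$ for all $k\geq0$. Take $\tau=p/(\gamma\sigma)$. Then
\[
 \EE e^{\tau X}=\sum_{k\geq0}M(k)\tau^k\leq\gamma\,M(p)\,\sigma^{-p}.
\]
In particular $\tau a_i<1$, and $\EE e^{\tau X}=\prod(1-\tau a_i)^{-1}$. Applying $u\leq e^{u-1}$ to each factor below gives
\[
 \Big(\frac{\tau\,a\cdot\lambda}{p}\Big)^p\prod_{i=1}^3(1-\tau a_i)\lambda_i
 \leq\exp\Big(\sum\lambda_i-p-3\Big)=1 .
\]
So the left side of \eqref{eq:chernoff} is at most $(\gamma\sigma)^p\,\EE e^{\tau X}\leq\gamma^\gamma M(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f=g^s$ is regular. For $\gamma\leq1$, both bounds follow from Proposition \ref{prop:small} and Mahler's planar inequalities \cite{Mahler}. Let $\gamma\geq1$.

Suppose first that $f$ is polyhedral. We apply Lemma \ref{lem:reduce} as long as possible, using only odd speeds if $f$ is even. The number of edges drops at each step, so the process stops, and $J$ has not increased. The final function is described by Lemma \ref{lem:terminal}.

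In the general case, Lemma \ref{lem:tetra} gives $J\geq c_\gamma$. In the even case the model is a pyramid with apex at the origin, a tetrahedron with two horizontal edges, or a pyramid with base in $\{z=0\}$. Up to the invariances of $J$, the corresponding functions and values are as follows.
\[
\begin{array}{l|c|c|c}
 f & A & B & J\\ \hline
 1\ \text{ on }[-1,1]^2 & 4 & 2 & 8\\
 1+|x_2|\ \text{ on }\{|x_1|\leq1\} & 4/(\gamma+1) & 2(\gamma+2) & 8(\gamma+2)/(\gamma+1)\\
 1+|x_1|+|x_2|\ \text{ on }\R^2 & 4/(\gamma(\gamma+1)) & 2(\gamma+1)(\gamma+2) & 8(\gamma+2)/\gamma
\end{array}
\]
In each case $J\geq8$.

Now let $f$ be any regular function. Choose polytopes $K_j\subset\R^2\times[0,\infty)$ decreasing to $K(f)$, axially symmetric if $f$ is even, and let $f_j$ have model $K_j$. Then $f_j\leq f$, so $B(f_j)\leq B(f)$. Also $A(f_j)\to A(f)$, by \eqref{eq:Kf}. Hence the bounds pass to $f$.

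Finally we check sharpness. If $f=1$ on a convex body $D$ with $0\in\inte D$, and $f=\infty$ elsewhere, then $J(f)=|D|\,|D^\circ|$. This is $8$ for the square and $27/4$ for the centred triangle. If $f=m+x_1+x_2$ on $[-1,\infty)^2$, then $\Phi=\gamma+y_1+y_2$ on $(-\infty,1]^2$. So $A(f)=\gamma^{-\gamma-1}/(\gamma+1)$ and $B(f)=m^m/2$, which gives $J(f)=c_\gamma$.
\end{proof}

\section{Even functions in higher dimensions}\label{sec:alln}

\begin{proof}[Proof of Theorem \ref{thm:alln}]
Write $g=f^{-m}$ and normalize $f(0)=1$. The function $f$ is even, hence regular. Let $D$ be the projection of $K=K(f)$ to $\R^n$, and let
\[
 h(x)=\max\{z:(x,z)\in K\},\qquad x\in D .
\]
The functions $h$ and $\Phi$ are even and concave, and both have maximum $1$ at the origin.

The map $x\mapsto x/h(x)$ is injective and locally Lipschitz on $\inte D$. Its Jacobian is $h^{-n-1}(h-x\cdot\nabla h)$, and $h-x\cdot\nabla h\geq h(0)=1$ by concavity. Moreover, $f(x/h(x))\leq1/h(x)$. Changing variables, we obtain
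\begin{equation}\label{eq:key}
 A(f)\geq\int_Dh^{\gamma-1}.
\end{equation}

We have $\Ls g=\widetilde f^{-m}$, where
\[
 \widetilde f(my)=\sup_x\frac{1+x\cdot y}{f(x)}=\max_{x\in D}\big(x\cdot y+h(x)\big).
\]
By biconjugation, $-\widetilde f^{\,*}(x/m)$ equals $h(x)$ on $D$ and $-\infty$ elsewhere. Lemma \ref{lem:legendre}, the bound $h\leq1$ and \eqref{eq:key} give
\[
 \int\Ls\Ls g=\frac m\gamma\int_Dh^\gamma\leq\frac m\gamma A(f)=\frac1{1+ns}\int g .
\]
This is \eqref{eq:bipolar}.

Now let $k=\lfloor\gamma\rfloor$, so that $n+k=\lfloor-1/s\rfloor$. Since $k\geq\gamma-1$, inequality \eqref{eq:key} gives $A(f)\geq\int_Dh^k$. By concavity of $\Phi$, the function $|\{\Phi\geq t\}|/(1-t)^n$ is non-decreasing on $[0,1)$. The quantity
\[
 \binom{q+n}{n}\int_{D^\circ}\Phi^q
\]
is the mean of that function under the beta distribution with parameters $q$ and $n+1$, which for $q=0$ is the point mass at $0$. These distributions increase stochastically with $q$, so the quantity is non-decreasing in $q$. Therefore
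\begin{equation}\label{eq:floor}
 J(f)\geq\binom{n+k}{n}\int_Dh^k\int_{D^\circ}\Phi^k .
\end{equation}

To bound the right side we use the standard lifting of a function to a body \cite{AKM,FN}. Let
\[
 L=\{(x,u)\in D\times\R^k:\|u\|_\infty\leq h(x)\}.
\]
This is an origin-symmetric convex body, and \eqref{eq:Kf} gives $L^\circ=\{(y,v):\|v\|_1\leq\Phi(y)\}$. By hypothesis,
\[
 \frac{4^k}{k!}\int_Dh^k\int_{D^\circ}\Phi^k=|L|\,|L^\circ|\geq\frac{4^{n+k}}{(n+k)!}.
\]
With \eqref{eq:floor} this yields $J(f)\geq4^n/n!$, which is \eqref{eq:conj} by Lemma \ref{lem:legendre}.
\end{proof}

\end{document}
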